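\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Rcal}{\mathcal R}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\eR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dGH}{d_{\mathrm{GH}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{On Vietoris--Rips complexes of spaces with curvature bounded below}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a compact $d$-dimensional Alexandrov space of curvature at least $-1$ whose unit balls have volume at least $v$. We prove that the Vietoris--Rips complex $\Rcal(Y,r)$ is homotopy equivalent to $X$ whenever $r\le cv^2$ and the metric space $Y$ is within Gromov--Hausdorff distance $cv^4r$ of $X$, where $c>0$ depends only on $d$. Thus the reconstruction theorems of Hausmann and Latschev remain true when the curvature is bounded only from below. A variant of the argument gives Latschev's theorem for every finite piecewise Euclidean complex. Both proofs develop the dominated vertex argument that M\"uller and Stehl\'ik used for random complexes on convex bodies.
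\end{abstract}

\section{Introduction}

The Vietoris--Rips complex $\Rcal(Y,r)$ of a metric space $Y$ has as its simplices the finite subsets of diameter at most $r$. Its use in topological data analysis rests on the expectation that, if $Y$ approximates a space $X$, then $\Rcal(Y,r)$ has the homotopy type of $X$ for suitable $r$. Hausmann~\cite{Hau} proved this when $Y=X$ is a closed Riemannian manifold, and asked whether a sufficiently dense finite subset would also do. Latschev~\cite{Lat} showed that any $Y$ close to $X$ in the Gromov--Hausdorff distance $\dGH$ will do.

These theorems, and their later extensions to singular length spaces, rely on an upper curvature bound or on the convexity of small balls. Here we settle the opposite case, in which the curvature is only bounded from below. To our knowledge this case was open even for the surface of a cube with its intrinsic metric, where arbitrarily close points can be joined by two shortest paths.

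By an \emph{Alexandrov space} we will mean a complete, finite-dimensional Alexandrov space of curvature at least $-1$, possibly with boundary. Examples are closed Riemannian manifolds of sectional curvature at least $-1$, their quotients by compact groups of isometries, convex bodies, and convex hypersurfaces with their intrinsic metrics. We write $\simeq$ for homotopy equivalence.

\begin{theorem}\label{thm:alex}
For every $d\ge1$ there is a constant $c=c(d)>0$ with the following property. Let $X$ be a compact $d$-dimensional Alexandrov space in which every ball of radius one has volume at least $v>0$. If $Y$ is a metric space and
\[
0<r\le cv^2,\qquad \dGH(X,Y)\le cv^4r,
\]
then $\Rcal(Y,r)\simeq X$.
\end{theorem}

Every compact Alexandrov space satisfies the hypothesis for some $v>0$. The theorem also gives something new for smooth manifolds, since its constants involve neither the injectivity radius nor an upper curvature bound. The space $Y$ is arbitrary. It may be a noisy finite sample, or a manifold of higher dimension that has nearly collapsed onto $X$.

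For polyhedra we need no curvature assumption at all.

\begin{theorem}\label{thm:poly}
Let $X$ be a finite connected simplicial complex made of Euclidean simplices, with its intrinsic metric. There is a constant $c=c(X)>0$ such that $\Rcal(Y,r)\simeq X$ whenever $0<r\le c$ and $\dGH(X,Y)\le cr$.
\end{theorem}

As the permitted error is linear in $r$, random samples recover these spaces at the same rate as they recover smooth domains.

\begin{corollary}\label{cor:random}
Let $X$ be as in Theorem~\ref{thm:alex} or~\ref{thm:poly}. Let $\nu$ be a probability measure on $X$ that gives every ball of radius $s\le1$ mass at least $as^d$, where $a>0$, and let $Y_n$ consist of $n$ independent samples from $\nu$. There are constants $c_1,c_2>0$ such that, with probability tending to one, $\Rcal(Y_n,r)\simeq X$ for all $r$ with $c_1(\ln n/n)^{1/d}\le r\le c_2$.
\end{corollary}

Both bounds in Theorem~\ref{thm:alex} have to depend on $v$. In Section~\ref{sec:examples} we show that $r$ must in general be $O(v)$ and that the error must be $O(v^2r)$. We do not determine the optimal exponents. The conclusion fails if only the Ricci curvature is bounded below, as we explain in Section~\ref{sec:finite}.

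\paragraph{Related work.}
Majhi~\cite{Maj} made Latschev's constants explicit in terms of the convexity radius and an upper curvature bound. Komendarczyk, Majhi and Tran~\cite{KMT} extended the theorem to spaces of curvature bounded above. Subsets of Euclidean space are treated by Attali, Lieutier and Salinas~\cite{ALS}, and lattices and dense subsets of normed spaces by Virk~\cite{Vir} and by Wang and Zhou~\cite{WZ}. M\'emoli and Wang~\cite{MW} relate changes of homotopy type to stationary configurations of the diameter. For Alexandrov spaces, Mitsuishi and Yamaguchi~\cite{MY} constructed good covers. The nerve of such a cover is homotopy equivalent to $X$, but it is defined through functions on $X$ rather than through the distances in a sample.

Our starting point is the work of M\"uller and Stehl\'ik~\cite{MS}, who proved Corollary~\ref{cor:random} for convex bodies and smooth domains in $\eR^d$. They observed that in a convex piece of diameter $O(r)$, the sample point furthest from a base point is dominated by a sample point slightly further in. Such a piece can therefore be dismantled one vertex at a time, and the nerve theorem assembles the pieces.

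We change this argument in two places. First, the furthest point is replaced by the minimizer of a strictly concave function. We obtain that function by averaging functions of distances, an idea of Perelman~\cite{Per94} developed by Kapovitch~\cite{Kap}. Second, instead of taking a nerve we compare two complexes that differ in one edge or vertex, and dismantle both at once. This removes the need for convex pieces and leads to the explicit exponents. Moving one vertex of a finite subcomplex at a time goes back to Rips (see~\cite[Chapter III.$\Gamma$]{BH}), and building a Vietoris--Rips complex in small steps is the basis of Zaremsky's Morse theory~\cite{Zar}.

\section{Notation and preliminaries}\label{sec:prelim}

The distance between $x$ and $y$ is written $|xy|$, and $B(x,s)$ is the open ball of radius $s$ around $x$. If $\dGH(X,Y)<\delta/2$, then there is a map $\pi:Y\to X$ that changes every distance by less than $\delta$ and whose image comes within $\delta$ of every point of $X$.

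Graphs and simplicial complexes may be infinite. We identify a complex with its geometric realization, in the weak topology. The \emph{clique complex} $\Kcal(G)$ of a graph $G$ has the finite cliques of $G$ as its simplices. For a complex $K$ and a set $T$, we let $K[T]$ be the subcomplex formed by the simplices whose vertices all lie in $T$.

Two simplicial maps of pairs $g,g':(P,Q)\to(K',K)$ are \emph{contiguous} if $g(\sigma)\cup g'(\sigma)$ is a simplex of $K'$ for every simplex $\sigma$ of $P$, and a simplex of $K$ for every simplex $\sigma$ of $Q$. Straight lines then give a homotopy of pairs between $g$ and $g'$. We use Whitehead's theorem in the following form~\cite[Section 4.1]{Hat}.

\begin{theorem}\label{thm:whitehead}
Let $K$ be a subcomplex of $K'$. Suppose that, for all $k\ge0$, every map $(D^k,\partial D^k)\to(K',K)$ is homotopic through such maps to a map into $K$. Then the inclusion $K\subseteq K'$ is a homotopy equivalence.
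\end{theorem}

A compact metric space is an \emph{ANR} if, whenever it is embedded in a metric space, it is a retract of one of its neighbourhoods. Compact, finite-dimensional, locally contractible spaces are ANRs~\cite{Hu}. This covers finite complexes and, by Perelman's conical neighbourhood theorem~\cite{Per94}, compact Alexandrov spaces.

Now let $X$ be a $d$-dimensional Alexandrov space, and let $\vol$ be its $d$-dimensional Hausdorff measure. The next three facts can be found in~\cite{BGP} and~\cite[Chapter 10]{BBI}.

\begin{enumerate}
\item[(A1)] \emph{Volume comparison.} There is a $C=C(d)$ such that
\[
\vol B(x,s)\le Cs^d\quad\text{and}\quad \vol B(x,t)\le C(t/s)^d\vol B(x,s)\qquad(0<s\le t\le10).
\]
Consequently, for $s\le1$, a ball of radius $2$ can be covered by $O(s^{-d})$ balls of radius $s$.

\item[(A2)] \emph{Splitting.} The tangent cone $T_x$ is a $d$-dimensional Alexandrov space of nonnegative curvature. If $x$ is an interior point of a shortest path with direction $\xi$, then $T_x$ is an isometric product $\eR\times T'$. Here $T'$ has dimension $d-1$ and nonnegative curvature, and the first coordinate of $w\in T_x$ is $\langle w,\xi\rangle:=|w|\cos\angle(w,\xi)$.

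\item[(A3)] \emph{Hinge comparison.} The endpoints of two shortest paths from $x$ are at most as far apart as the endpoints of two segments in the hyperbolic plane with the same lengths and the same angle.
\end{enumerate}

For each $q\in X$ choose a shortest path from $x$ to $q$, and let $\log_xq\in T_x$ be the vector of length $|xq|$ tangent to it. In the hyperbolic plane the exponential map is $2$-Lipschitz on the ball of radius $2$. Moreover, half the squared distance to a point has Hessian at most $3$ within distance $5/2$ of that point. So if $|xq|,|xq'|\le2$, then (A3) gives
\begin{equation}\label{eq:log}
|qq'|\le 2\operatorname{dist}(\log_xq,\log_xq').
\end{equation}
It also gives, for a unit speed shortest path $\gamma$ that passes through $x=\gamma(t)$ in direction $\xi$, and for all sufficiently small $|h|$,
\begin{equation}\label{eq:taylor}
\tfrac12|q\,\gamma(t+h)|^2\le\tfrac12|qx|^2-h\langle\log_xq,\xi\rangle+\tfrac32h^2.
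\end{equation}

We call a continuous function $f$ on an open set $\Omega\subseteq X$ \emph{$\lambda$-strongly concave} if $(f\circ\gamma)''\le-\lambda$, in the sense of distributions, for every unit speed shortest path $\gamma$ in $\Omega$. Such functions have gradient curves. We need their existence and the standard distance estimate; see~\cite[Sections 1.3 and 2.1]{Pet} or the chapter on gradient flow in~\cite{AKP}.

\begin{theorem}[Gradient curves]\label{thm:gradient}
Let $f$ be $1$-Lipschitz and $\lambda$-strongly concave on $\Omega$, and suppose that the closed ball of radius $\tau$ around $x$ lies in $\Omega$. There is a $1$-Lipschitz curve $\alpha:[0,\tau]\to\Omega$ with $\alpha(0)=x$ and the following property. If the shortest paths from $y$ to the points of $\alpha$ lie in $\Omega$, then for almost every $t$
\[
\frac{\mathrm d}{\mathrm dt}\,\frac12|\alpha(t)\,y|^2\le f(\alpha(t))-f(y)-\frac\lambda2|\alpha(t)\,y|^2.
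\]
\end{theorem}

\section{Proofs}

\subsection{The proof of Theorem~\ref{thm:alex}}

We first isolate the property that makes dismantling possible. For $r>0$ and $0<\eta\le1$, call a metric space $X$ \emph{$(r,\eta)$-foldable} if for every nonempty finite $S\subseteq X$ with $\diam S\le3r$ there are $x\in S$ and $z\in X$ such that
\begin{equation}\label{eq:fold}
|zy|\le\max(|xy|,r)-\eta r\qquad\text{for all }y\in S.
\end{equation}
In the graph that joins points at distance at most $r$, the point $z$ is then adjacent to all neighbours of $x$ in $S$, with $\eta r$ to spare.

To make use of this margin we allow some freedom in the graph. An \emph{$(r,\delta)$-model} of $X$ is a graph $G$ with a map $\pi:V(G)\to X$ such that
\begin{enumerate}
\item[(i)] every point of $X$ is within distance $\delta$ of some point of $\pi(V(G))$;
\item[(ii)] distinct vertices $a,b$ with $|\pi(a)\pi(b)|\le r-\delta$ are adjacent;
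\item[(iii)] adjacent vertices $a,b$ satisfy $|\pi(a)\pi(b)|\le r+\delta$.
\end{enumerate}
The clique complexes of such graphs are versions of the quasi-Rips complexes of~\cite{CSEG}. When we write $G\subseteq G'$ for two models, it is understood that their maps agree on $V(G)$.

\begin{lemma}\label{lem:dismantle}
Let $X$ be $(r,\eta)$-foldable, let $\delta=\eta r/3$, and let $G\subseteq G'$ be $(r,\delta)$-models of $X$ with clique complexes $K\subseteq K'$. If $T\subseteq V(G')$ is finite and nonempty and $\diam\pi(T)\le3r$, then the inclusion
\[
(K'[T],K[T])\to(K',K)
\]
is homotopic, as a map of pairs, to a constant map with value in $K$.
\end{lemma}

\begin{proof}
For vertices $a,b$ of $G'$, let $\wt(a,b)$ be the least integer $k\ge0$ with $|\pi(a)\pi(b)|\le r+(k-1)\delta$. Adjacent vertices have weight at most $2$. Distinct vertices of weight $0$ are adjacent in $G'$, and also in $G$ if both belong to $G$. We use induction on the sum $\wt(T)$ of the weights of all pairs in $T$.

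Apply foldability to $\pi(T)$. This gives a vertex $x\in T$ and a point $z\in X$ such that $\pi(x)$ and $z$ satisfy~\eqref{eq:fold}. Choose a vertex $w$ \emph{of $G$} with $|\pi(w)z|\le\delta$. For all $y\in T$ we have
\begin{equation}\label{eq:closer}
|\pi(w)\pi(y)|\le\max(|\pi(x)\pi(y)|,r)-2\delta,
\end{equation}
and therefore
\begin{equation}\label{eq:weight}
\wt(w,y)\le\max(\wt(x,y)-2,\,0).
\end{equation}

Suppose first that $\wt(x,y)=0$ for all $y\in T$, as happens when $\wt(T)=0$. Then $\wt(w,y)=0$ for all $y\in T$. Adding $w$ to a simplex of $K'[T]$ gives a simplex of $K'$, and adding it to a simplex of $K[T]$ gives a simplex of $K$. So the inclusion is contiguous to the constant map with value $w$.

Otherwise, put $T'=(T\setminus\{x\})\cup\{w\}$, and let $g:T\to T'$ send $x$ to $w$ and fix the other vertices. If $\sigma$ is a simplex of $K'[T]$ containing $x$, then~\eqref{eq:weight} gives $\wt(w,y)=0$ for all $y\in\sigma$. Hence $\sigma\cup\{w\}$ is a simplex of $K'$, and it is a simplex of $K$ if $\sigma$ is. It follows that $g$ is a simplicial map $(K'[T],K[T])\to(K'[T'],K[T'])$ which, as a map into $(K',K)$, is contiguous to the inclusion. By~\eqref{eq:closer} we have $\diam\pi(T')\le3r$, and by~\eqref{eq:weight} we have $\wt(T')<\wt(T)$. The induction hypothesis for $T'$ finishes the proof.
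\end{proof}

The next lemma passes from this local statement to a global one.

\begin{lemma}\label{lem:inclusion}
Let $X$ be $(r,\eta)$-foldable and let $G\subseteq G'$ be $(r,\eta r/3)$-models of $X$. Then the inclusion $\Kcal(G)\subseteq\Kcal(G')$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Write $K=\Kcal(G)$ and $K'=\Kcal(G')$. Assume first that $G'$ arises from $G$ by adding one edge, or by adding one vertex together with its edges. Then some vertex $a$ belongs to every simplex of $K'$ that is not in $K$.

Consider a map $\varphi:(D^k,\partial D^k)\to(K',K)$. By compactness its image lies in $K\cup K'[T]$, where $T$ consists of $a$ and finitely many of its neighbours. By (iii),
\[
\diam\pi(T)\le2(r+\eta r/3)\le3r.
\]
Lemma~\ref{lem:dismantle} provides a homotopy that moves $K'[T]$ into $K$, during which $K\cap K'[T]=K[T]$ stays in $K$. By the homotopy extension property, its restriction to $K[T]$ extends to a homotopy $K\times[0,1]\to K$ that starts at the identity. Together the two give a homotopy of pairs from the inclusion $(K\cup K'[T],K)\to(K',K)$ to a map into $K$. We compose it with $\varphi$ and apply Theorem~\ref{thm:whitehead}.

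In general, a map $\varphi:(D^k,\partial D^k)\to(K',K)$ meets only finitely many simplices. Its image therefore lies in $\Kcal(H)$ for a graph $H$ obtained as follows. First add finitely many edges of $G'$ between vertices of $G$, one at a time. Then add finitely many vertices of $G'$, one at a time, each with all its edges in $G'$ to the vertices already present. Every graph along the way is a model. By the first case, $K$ is a deformation retract of $\Kcal(H)$, so Theorem~\ref{thm:whitehead} applies again.
\end{proof}

\begin{lemma}\label{lem:criterion}
Let $X$ be a compact ANR that is $(s,\eta)$-foldable for every $0<s\le r$. Then $\Kcal(G)\simeq X$ for every $(r,\eta r/3)$-model $G$ of $X$. In particular, $\Rcal(Y,r)\simeq X$ whenever $\dGH(X,Y)<\eta r/6$.
\end{lemma}

\begin{proof}
Any two $(r,\eta r/3)$-models lie in a third. To form it, take their disjoint union and join a vertex of one to a vertex of the other whenever their images are at distance at most $r$. The $1$-skeleton of $\Rcal(X,r)$ is a model, so Lemma~\ref{lem:inclusion} gives $\Kcal(G)\simeq\Rcal(X,r)$.

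If $(1-\eta/3)s\le s'\le s\le r$, then the $1$-skeleta of $\Rcal(X,s')$ and $\Rcal(X,s)$ are both $(s,\eta s/3)$-models. Applying Lemma~\ref{lem:inclusion} finitely many times shows that the inclusion
\[
\iota:\Rcal(X,s)\to\Rcal(X,r)
\]
is a homotopy equivalence for every $0<s\le r$.

It remains to compare these complexes with $X$, for which we use a standard construction. Embed $X$ isometrically in a Banach space, and let $\rho$ be a retraction of a neighbourhood onto $X$. By compactness there is an $s\le r/4$ such that $\rho(u)$ is defined and $\|\rho(u)-u\|\le r/4$ whenever $u$ is within distance $s$ of $X$. Let $\ell$ be the map from $\Rcal(X,s)$ to the Banach space that is the identity on vertices and affine on simplices, and put $h=\rho\circ\ell$. Cover $X$ by finitely many balls $B(x_i,s/2)$. A subordinate partition of unity, read as barycentric coordinates with respect to the vertices $x_i$, defines a map $g:X\to\Rcal(X,s)$.

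We have $\|\ell(g(x))-x\|\le s/2$. Applying $\rho$ to the segment between these two points shows that $h\circ g$ is homotopic to the identity of $X$. Next, let $p$ lie in a simplex $\sigma$ of $\Rcal(X,s)$. Then $h(p)$ is within $s+r/4$ of every vertex of $\sigma$, and within $s/2$ of every vertex in the support of $g(h(p))$. So $p$ and $g(h(p))$ lie in a common simplex of $\Rcal(X,r)$. The straight line homotopy is continuous, because on each simplex it takes values in a finite complex. Thus $\iota\circ g\circ h$ is homotopic to $\iota$. As $\iota$ is a homotopy equivalence, $g\circ h$ is homotopic to the identity. We conclude that $X\simeq\Rcal(X,s)\simeq\Rcal(X,r)$.

Finally, if $\dGH(X,Y)<\eta r/6$, then the map $\pi$ from Section~\ref{sec:prelim} turns the $1$-skeleton of $\Rcal(Y,r)$ into an $(r,\eta r/3)$-model.
\end{proof}

We now have to show that Alexandrov spaces are foldable. The volume hypothesis enters through the following estimate, which says that few points are seen almost at right angles from a given shortest path. It is in the spirit of the volume arguments of Grove and Petersen~\cite{GP}.

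\begin{lemma}\label{lem:slab}
There is a $C_0=C_0(d)$ with the following property. Let $\gamma$ be a unit speed shortest path in a $d$-dimensional Alexandrov space, let $x=\gamma(t)$ be an interior point of it, and let $0<s\le1$. The set of $q\in B(x,2)$ for which $\frac12|q\,\gamma(\cdot)|^2$ has a derivative at $t$ of absolute value at most $s$ has volume at most $C_0s$.
\end{lemma}

\begin{proof}
Let $\xi$ be the direction of $\gamma$ at $x$. Since~\eqref{eq:taylor} holds for both signs of $h$, the derivative equals $-\langle\log_xq,\xi\rangle$ whenever it exists. In the splitting $T_x=\eR\times T'$ of (A2), the map $\log_x$ therefore sends our set into $[-s,s]\times B'$, where $B'$ is a ball of radius $2$ in $T'$.

By (A1), applied to $T'$, the ball $B'$ can be covered by $O(s^{1-d})$ balls of radius $s$. Hence $[-s,s]\times B'$ can be covered by $O(s^{1-d})$ sets of diameter at most $3s$. By~\eqref{eq:log}, the preimage in $B(x,2)$ of each of these sets has diameter at most $6s$. By (A1) it is contained in a ball of volume $O(s^d)$. The total volume is $O(s)$.
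\end{proof}

We enlarge $C_0$ so that all unit balls have volume at most $C_0$. For the rest of this subsection $X$ and $v$ are as in Theorem~\ref{thm:alex}, and
\[
\kappa:=\frac{v^2}{1440\,C_0^2}\le\frac1{1440}.
\]

\begin{lemma}\label{lem:concave}
For every $p\in X$ and $0<r\le\kappa/2$ there is a $1$-Lipschitz, $(\kappa/r)$-strongly concave function on $\Omega:=B(p,10r)$.
\end{lemma}

\begin{proof}
For $q\in B(p,1)$ and $x\in\Omega$ put
\[
u_q(x):=\tfrac12\bigl(|qx|^2-|qp|^2\bigr).
\]
As $|qx|<2$, the function $u_q$ is $2$-Lipschitz on $\Omega$, and $|u_q(x)|\le\frac12\cdot10r\cdot3=15r$. Let $\phi(u):=u-u^2/(60r)$. On $[-15r,15r]$ we have $\frac12\le\phi'\le\frac32$ and $\phi''=-1/(30r)$. Writing $\mathbb E$ for the average over $q\in B(p,1)$ with respect to volume, we define
\[
f(x):=\tfrac13\,\mathbb E\,\phi(u_q(x)).
\]
This function is $1$-Lipschitz on $\Omega$.

Let $\gamma$ be a unit speed shortest path in $\Omega$, and set $g_q:=u_q\circ\gamma$. By~\eqref{eq:taylor}, the function $g_q(t)-\frac32t^2$ is concave. So $g_q'$ has locally bounded variation and $g_q''\le3$ as a measure. The product rule, applied to $(\phi\circ g_q)'=\phi'(g_q)g_q'$, gives
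\[
(\phi\circ g_q)''=\phi''(g_q)(g_q')^2+\phi'(g_q)g_q''\le\frac92-\frac{(g_q')^2}{30r}.
\]

By Fubini's theorem, for almost every $t$ the derivative $g_q'(t)$ exists for almost every $q$. Fix such a $t$ and apply Lemma~\ref{lem:slab} with $s=v/(2C_0)$. The points $q\in B(p,1)$ with $|g_q'(t)|\le s$ have volume at most $v/2$, which is at most half the volume of $B(p,1)$. Therefore
\[
\mathbb E\,g_q'(t)^2\ge\frac{s^2}2=180\kappa.
\]
Averaging the previous inequality over $q$, we obtain
\[
(f\circ\gamma)''\le\frac32-\frac{180\kappa}{90r}=\frac32-\frac{2\kappa}r\le-\frac\kappa r,
\]
where the last step uses $r\le\kappa/2$.
\end{proof}

The function $f$ need not have a maximum in $\Omega$. This does no harm, because each step of the dismantling uses a new function.

\begin{lemma}\label{lem:foldable}
The space $X$ is $(r,\kappa^2/1000)$-foldable for every $0<r\le\kappa/2$.
\end{lemma}

\begin{proof}
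Let $S\subseteq X$ be finite and nonempty with $\diam S\le3r$. Pick $p\in S$, and let $f$ be given by Lemma~\ref{lem:concave}. Let $x$ be a point of $S$ at which $f$ is smallest. Put $\tau:=\kappa r/100$, let $\alpha:[0,\tau]\to\Omega$ be the gradient curve from $x$, and set $z:=\alpha(\tau)$. The curve stays in $B(p,4r)$, so all shortest paths from its points to points of $S$ lie in $\Omega=B(p,10r)$.

Let $y\in S$. If $|xy|<r/2$, then $|zy|\le r/2+\tau\le r-\kappa^2r/1000$, as required.

Suppose that $|xy|\ge r/2$, and write $D(t):=|\alpha(t)\,y|$. Then $D(t)\ge r/2-\tau\ge2r/5$. By the choice of $x$,
\[
f(\alpha(t))-f(y)\le f(\alpha(t))-f(x)\le\tau\le\frac{\kappa}{4r}D(t)^2.
\]
Theorem~\ref{thm:gradient} now gives $DD'\le-\frac{\kappa}{4r}D^2$ almost everywhere. Hence $D'\le-\kappa/10$, and
\[
|zy|\le|xy|-\frac{\kappa\tau}{10}=|xy|-\frac{\kappa^2r}{1000}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alex}]
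The space $X$ is a compact ANR. By Lemmas~\ref{lem:criterion} and~\ref{lem:foldable}, we have $\Rcal(Y,r)\simeq X$ whenever $r\le\kappa/2$ and $\dGH(X,Y)<\kappa^2r/6000$. Since $\kappa/v^2$ depends only on $d$, the theorem follows.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:poly}}

Lemma~\ref{lem:criterion} makes no mention of curvature, so we only need a substitute for Lemma~\ref{lem:foldable}. Recall that in a \emph{Euclidean cone}, two points at distances $a$ and $b$ from the apex are at distance $(a^2+b^2-2ab\cos\theta)^{1/2}$, where $\theta\in[0,\pi]$ is the angle between their rays. In a cone, the furthest point argument of~\cite{MS} works just as it does in $\eR^d$.

\begin{lemma}\label{lem:cone}
Let $\Lambda\ge1$, and let $S$ be a nonempty finite set within distance $\Lambda r$ of the apex $o$ of a Euclidean cone. Then~\eqref{eq:fold} holds with $\eta=1/(8\Lambda^2)$ for some $x\in S$ and some $z$ on the segment from $o$ to $x$.
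\end{lemma}

\begin{lemma}\label{lem:conical}
Let $X$ be as in Theorem~\ref{thm:poly}. There are $\Lambda\ge1$ and $r_0>0$ such that, for $r\le r_0$, every nonempty $S\subseteq X$ with $\diam S\le3r$ lies in a ball $B(p,R)$ with $R\le\Lambda r$ that is isometric to the ball of radius $R$ around the apex of a Euclidean cone.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:poly} assuming Lemmas~\ref{lem:cone} and~\ref{lem:conical}]
The two lemmas show that $X$ is $(r,1/(8\Lambda^2))$-foldable for all $r\le r_0$. As $X$ is a compact ANR, Lemma~\ref{lem:criterion} applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cone}]
Let $x$ be a point of $S$ furthest from $o$. Put $t:=1/(2\Lambda^2)$, and let $z$ be the point on the segment from $o$ to $x$ with $|oz|=(1-t)|ox|$. For $y\in S$ write $M:=\max(|xy|,r)$. The formula for distances in a cone gives
\begin{align*}
|zy|^2&=(1-t)|xy|^2+t|oy|^2-t(1-t)|ox|^2\\
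&\le(1-t)|xy|^2+t^2|ox|^2\le(1-t)M^2+tr^2/2\le(1-t/2)M^2.
\end{align*}
So $|zy|\le(1-t/4)M\le M-r/(8\Lambda^2)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:conical}]
For $p\in X$, let $\eps(p)$ be the least distance from $p$ to a face not containing $p$, measured inside the simplices that contain $p$. By~\cite[Theorem I.7.16]{BH}, the ball $B(p,\eps(p)/2)$ is isometric to the ball of the same radius around the apex of the Euclidean cone over the link of $p$.

Let $d=\dim X$. Choose $L\ge1$ such that, in every simplex, Euclidean distance and the $\ell^1$-distance of barycentric coordinates differ by at most a factor $L$. If all nonzero barycentric coordinates of $p$ exceed $b$, then $\eps(p)\ge b/L$. Put
\[
M:=2L(d+1)+4,\qquad A:=2LM,\qquad \Lambda:=MA^{d+1},
\]
and choose $r_0$ with $A^{d+2}r_0<1/(d+1)$.

Fix $x\in S$. It has at most $d+1$ nonzero coordinates, so for some $i\in\{0,\dots,d+1\}$ none of them lies in $(A^ir,A^{i+1}r]$. The largest coordinate is at least $1/(d+1)$ and thus exceeds $A^{i+1}r$. Define $p$ by setting all coordinates that are at most $A^ir$ to zero and adding their sum to the largest one. Then $|px|\le2L(d+1)A^ir$, so $S\subseteq B(p,R)$ for $R:=MA^ir\le\Lambda r$. Moreover, $\eps(p)\ge A^{i+1}r/L=2R$.
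\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:random}]
By Theorems~\ref{thm:alex} and~\ref{thm:poly} there are $c_2,\eps>0$ such that $\Rcal(Y,r)\simeq X$ whenever $r\le c_2$ and $Y\subseteq X$ is $\eps r$-dense. Put $s:=(2\ln n/(an))^{1/d}$ and take a maximal $s$-separated subset of $X$. The balls of radius $s/2$ around its points are disjoint, so it has $O(n)$ points. Each ball of radius $s$ around one of them misses $Y_n$ with probability at most $\exp(-nas^d)=n^{-2}$. With probability tending to one, $Y_n$ is therefore $2s$-dense. We can take $c_1:=2(2/a)^{1/d}/\eps$.
\end{proof}

\section{Discussion}

\subsection{The dependence on the volume}\label{sec:examples}

To see that the scale must be $O(v)$, take the flat torus $X=\eR^d/(\ell\mathbb Z\times\mathbb Z^{d-1})$ with $\ell<1$. Its unit balls have volume of order $\ell$. Subdividing loops defines a homomorphism $\pi_1(X)\to\pi_1(\Rcal(X,r))$. It is onto, since every edge is homotopic to a subdivided shortest path. For $r\ge\ell/3$ it sends the closed geodesic of length $\ell$ to the boundary of a triangle. Hence $\pi_1(\Rcal(X,r))$ is a proper quotient of $\mathbb Z^d$, and $\Rcal(X,r)\not\simeq X$.

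To see that the error must be $O(v^2r)$, already for $d=2$, let $X$ be the closed unit ball around the apex of a flat cone of total angle $\theta\le1$. This is a contractible Alexandrov space whose unit balls have area of order $\theta$. For small $r$, place three equally spaced points $a_0,a_1,a_2$ at distance $R:=r/(2\sin(\theta/6))\le4r/\theta$ from the apex. Their mutual distances are exactly $r$. Let $Z$ be the set of all other points within distance $r$ of all three, and let $Y:=X\setminus Z$.

Suppose that a point of $Z$ makes an angle $\psi\le\theta/6$ at the apex with the nearest $a_i$. Then it makes an angle $\theta/3+\psi$ with another of the three, so $R\sin(\theta/3+\psi)\le r$. This gives $\sin(\theta/3+\psi)\le\theta/3$, and hence $\psi\le\theta^3/48$. The point is within $2R$ of the apex, and a rotation by at most $\theta^3/40$ takes it out of $Z$. So $Y$ is $(\theta^2r/5)$-dense in $X$.

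The sides of the geodesic triangle $a_0a_1a_2$ lie in $Y$. Indeed, its angles are obtuse, and unfolding the cone shows that an interior point of a side is further than $r$ from the opposite corner. Triangulate the disc enclosed by the triangle with mesh less than $r/2$, and move the vertices that lie in $Z$ to nearby points of $Y$. The vertices on each side span a simplex of $\Rcal(Y,r)$, inside which the subdivided side is homologous to the single edge. We obtain a $2$-cycle modulo $2$ that contains the simplex $\{a_0,a_1,a_2\}$. This simplex is maximal in $\Rcal(Y,r)$, so the cycle is not a boundary, and $\Rcal(Y,r)$ is not contractible.

\subsection{A connection with finiteness theorems}\label{sec:finite}

Grove and Petersen~\cite{GP} showed that closed $d$-manifolds with a lower bound on curvature and volume, and an upper bound on diameter, fall into finitely many homotopy types. Theorem~\ref{thm:alex} contains a quantitative form of this.

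\begin{corollary}\label{cor:finite}
There is a $C=C(d)$ such that every $X$ as in Theorem~\ref{thm:alex} is homotopy equivalent to the clique complex of a graph with at most $Cv^{-6d-1}\vol(X)$ vertices and maximum degree at most $Cv^{-4d}$. Two such spaces within Gromov--Hausdorff distance $v^6/C$ of each other are homotopy equivalent.
\end{corollary}

\begin{proof}
Take $r=cv^2$, and let $Y$ be a maximal $c^2v^6$-separated subset of $X$. The bounds on the number of vertices and on the degrees follow from (A1). If $X'$ is a second such space and $\dGH(X,X')\le c^2v^6$, then $X\simeq\Rcal(X',r)\simeq X'$.
\end{proof}

Perelman~\cite{Per97} constructed closed $4$-manifolds of positive Ricci curvature with bounded diameter, volume bounded below, and arbitrarily large second Betti number. Since the counting above also works under a lower Ricci bound, Theorem~\ref{thm:alex} cannot hold with that bound alone, even with other constants depending on $d$ and $v$. Something does survive, because foldability is a local condition that tolerates small errors.

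\begin{corollary}\label{cor:flat}
Let $X$ be a compact ANR in which every closed ball of radius $s\le s_0$ is within Gromov--Hausdorff distance $10^{-4}s$ of a closed Euclidean ball of radius $s$. Then $\Rcal(Y,r)\simeq X$ whenever $0<r\le s_0/3$ and $\dGH(X,Y)\le10^{-3}r$.
\end{corollary}

\begin{proof}
A finite set $S$ of diameter at most $3r$ lies in a closed ball of radius $3r$. Transfer $S$ to the Euclidean ball by a correspondence that changes distances by at most $7\cdot10^{-4}r$. Apply Lemma~\ref{lem:cone} with $\Lambda=3$, and transfer $z$ back. This gives~\eqref{eq:fold} with $\eta=1/100$, since $1/72-14\cdot10^{-4}>1/100$. Now use Lemma~\ref{lem:criterion}.
\end{proof}

The corollary covers closed manifolds with a merely continuous Riemannian metric. By a theorem of Colding~\cite{Col}, it also covers closed $d$-manifolds of Ricci curvature at least $-(d-1)$ whose unit balls have almost the largest possible volume, with $s_0$ depending only on $d$.

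\subsection{Suggestions for further work}

The exponents in Theorem~\ref{thm:alex} are twice those in the examples of Section~\ref{sec:examples}. The loss occurs in Lemma~\ref{lem:concave}, which uses the squares of derivatives of order $v$. We expect that the examples give the truth.

\begin{conjecture}
Theorem~\ref{thm:alex} holds under the assumptions $r\le cv$ and $\dGH(X,Y)\le cv^2r$.
\end{conjecture}

Without a volume bound, the homotopy type of $\Rcal(X,r)$ can change at small scales. For a flat torus, one expects this to happen only at scales comparable to the successive minima of its lattice. This suggests the following question. Is there a $C=C(d)$ such that, for every compact $d$-dimensional space $X$ of nonnegative curvature, the homotopy type of $\Rcal(X,r)$ is locally constant in $r$ outside at most $C$ intervals of the form $[s,Cs]$?

\end{document}
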